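# Nested intervals: a short proof that one-sided Church games over $(\mathbb N,\le)$ are decidable and determined

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exibard, Filiot and Khalimov proved that one-sided Church games for deterministic register automata over $(\mathbb N,\le)$ and $(\mathbb Q,\le)$ are determined and decidable in exponential time, and that register transducers suffice for Eve. We give a short proof of the full theorem. We play the game on order types and let Adam lose if an interval between two registers shrinks infinitely often. If he wins this finite game, the pigeonhole principle bounds the number of shrinking steps. He can then play integers by bisection, because each step costs at most a factor of two. The same proof covers $(\mathbb Z,\le)$.

## 1. The theorem

A *one-sided register automaton* $S$ consists of:

- a finite set of states $Q=Q_A\uplus Q_E$, with an initial state $q_\iota\in Q_A$ and priorities $\alpha:Q\to\{1,\dots,c\}$;
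- a finite set of registers $R$ and a finite nonempty alphabet $\Sigma$;
- total transition functions $\delta_A:Q_A\times\{<,=,>\}^R\to 2^R\times Q_E$ and $\delta_E:Q_E\times\Sigma\to Q_A$.

Fix a domain $D\in\{\mathbb N,\mathbb Z,\mathbb Q\}$. The *Church game* $G$ starts in $q_\iota$ with every register holding $0$. A round from state $q$ and valuation $\nu:R\to D$ has two steps.

1. Adam picks $d\in D$. Comparing $d$ with each register gives a *test* $\theta\in\{<,=,>\}^R$. Let $(A,p)=\delta_A(q,\theta)$. The registers in $A$ receive the value $d$.
2. Eve picks $a\in\Sigma$. The next round starts in state $\delta_E(p,a)$.

Eve wins if the play satisfies the *parity condition*: the largest priority visited infinitely often is even. Her strategies are maps $D^+\to\Sigma$, and Adam's are maps $\Sigma^*\to D$.

A *register transducer* is a finite-state machine with finitely many registers, initially $0$. It compares each input with its registers. Depending on the result and on its state, it stores the input in some registers, outputs a letter and changes state.

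**Theorem** (Exibard, Filiot and Khalimov [1], for $\mathbb N$ and $\mathbb Q$). *Let $n=(|R|+1)^2+c$.*

1. *One of the players has a winning strategy in $G$.*
2. *The winner can be computed in time $(|Q|\,|\Sigma|)^{O(1)}\,2^{O(n\log n)}$, which is polynomial in $|Q|$ and exponential in $c$ and $|R|$.*
3. *If Eve wins, a register transducer implementing a winning strategy can be computed within the same time.*

### Previous proofs

The difficult domain is $\mathbb N$. Adam must choose numbers before he knows how many others he will later need to fit between them.

The only proof for register automata that I know of is the one in [1]; see also the thesis [2]. It translates plays into constraint sequences and uses three kinds of chains.

- *One-way chains*, together with maximal stable chains that serve as ceilings, define an $\omega$-regular game.
- *Right two-way chains*, which move forwards and backwards in time, measure the room Adam needs. Their depth is bounded by pumping crossing sections.
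- *Connecting chains* carry the invariant that lets Adam choose numbers online.

Related results also rest on analyses of chains or paths in constraint graphs. Demri and D'Souza [3] treat ultimately periodic words. Bhaskar and Praveen [4] solve single-sided games for the less expressive Constraint LTL. Demri and Quaas [5, Proposition 4.10 and Section 8], building on Labai, Ortiz and Šimkus [6], characterise the regular constraint trees that are satisfiable over $\mathbb Z$. The later papers [7, 8] study a different problem, in which the number of registers of the transducer is bounded in advance.

### What is new

The contribution is the proof. A single object, a sequence of nested intervals running forwards in time, replaces all three kinds of chains. It defines the winning condition, it is bounded by the pigeonhole principle (Lemma 2), and it carries the bisection invariant (Lemma 3). No characterisation of satisfiable constraint sequences or trees is proved or used. The only imported results are standard facts about finite $\omega$-regular games.

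Several ideas are borrowed.

- The overall plan comes from [1]: solve an $\omega$-regular approximation, extract a bound from Adam's finite memory, and play midpoints inside exponentially large gaps.
- Such approximations go back at least to [3].
- Following a descending quantity with a Büchi automaton is the size-change principle of Lee, Jones and Ben-Amram [9]. Using differences of integer variables as these quantities is known in termination analysis; see Ben-Amram [10].

The case of $\mathbb Z$, which is sketched in the conclusion of [1], needs no separate argument here.

## 2. The standard tool

A *finite game* has finitely many positions, one of them initial. In each round Adam picks a move from a finite nonempty set that depends on the position, and then Eve picks a letter of $\Sigma$. The position and the two choices determine the next position and a *label* from a finite alphabet. Eve wins if the sequence of labels is accepted by a given nondeterministic Büchi automaton with $b$ states.

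**Fact** (Büchi–Landweber [11], with later complexity bounds). *In a finite game, one player has a finite-state winning strategy. The winner and such a strategy can be computed in time $g^{O(1)}2^{O(b\log b)}$, where $g$ is the size of the game including its label alphabet.*

For the bound, convert the automaton into a deterministic parity automaton with $2^{O(b\log b)}$ states and $O(b)$ priorities [12]. Its product with the game is a parity game, so the winner has a positional strategy [13]. A parity game with $v$ vertices and $e$ priorities can be solved in time $v^{O(1)}2^{O(e\log e)}$ [14]. A positional winning strategy is found by fixing the winner's choices one vertex at a time and solving again.

We view a finite-state strategy of Adam as a machine with a finite state set $M$. Its state determines the current position and his move. Its state and Eve's letter determine its next state.

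## 3. The finite game

Add a register $z$ that always holds $0$ and is ignored by $S$. Put $X=R\cup\{z\}$ and $k=|X|$.

The *type* of a valuation $\nu$ is the total preorder it induces on $X$. The type of $(\nu,d)$ is the total preorder induced on $X\cup\{*\}$, where $*$ stands for $d$. Over $\mathbb Z$ and $\mathbb Q$ every total preorder is a type. Over $\mathbb N$ the types are the total preorders in which $z$ is a least element.

**Moves.** The finite game $H$ has positions $(q,\pi)$, where $q\in Q_A$ and $\pi$ is a type on $X$. It starts in $q_\iota$ with all registers equal.

At $(q,\pi)$, Adam picks a type $\tau$ on $X\cup\{*\}$ whose restriction to $X$ is $\pi$. This determines a test $\theta$, and hence $(A,p)=\delta_A(q,\theta)$. For $x\in X$, write $x^A=*$ if $x\in A$, and $x^A=x$ otherwise. Thus $x^A$ names the value that $x$ holds after the round. Define $\pi'$ by
$$x\le_{\pi'}y\iff x^A\le_\tau y^A .$$
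Eve picks $a\in\Sigma$, and the next position is $(\delta_E(p,a),\pi')$. The label of the round is $(\tau,A,\max(\alpha(q),\alpha(p)))$.

Every finite or infinite play of $G$ has a *shadow* in $H$, obtained by replacing each of Adam's values $d$ by the type of $(\nu,d)$. A play and its shadow visit the same states of $S$.

**Nests.** A round with type $\tau$ and assignment $A$ *links* a pair $(x,y)\in X^2$ to a pair $(u,v)\in X^2$ if
$$x\ \le_\tau\ u^A\ <_\tau\ v^A\ \le_\tau\ y .$$
The link is *strict* if at least one of the two outer inequalities is strict. In the shadow of a round that takes $\nu$ to $\nu'$, a link says that $\nu'(u)<\nu'(v)$ and
$$[\nu'(u),\nu'(v)]\subseteq[\nu(x),\nu(y)].$$
It is strict exactly when this inclusion is proper.

*Time $t$* means the beginning of round $t$. A *nest* is a finite or infinite sequence of pairs $P_s,P_{s+1},\dots$, starting at any time $s$, in which round $t$ links $P_t$ to $P_{t+1}$ for all consecutive terms. Its *depth* is its number of strict links. A single pair is a nest of depth $0$.

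**Winning condition.** Over $\mathbb N$ and $\mathbb Z$, Eve wins a play of $H$ if

> the parity condition holds, or the play has a nest of infinite depth.

Over $\mathbb Q$, she wins if the parity condition holds.

For example, if a register $r$ decreases forever above $0$, the pair $(z,r)$ gives a nest of infinite depth. If $r$ increases forever below a constant register $m$, so does the pair $(r,m)$.

A Büchi automaton recognises the winning condition. It waits in its initial state and then commits to one of two tasks, the second being omitted over $\mathbb Q$.

- It guesses an even priority $e$, blocks on any larger priority, and visits an accepting state whenever it reads $e$.
- It guesses a nest pair by pair, and visits an accepting state after each strict link.

This takes at most $1+c+2k^2=O(n)$ states. There are at most $(k+1)^{k+1}$ types on $X\cup\{*\}$. So the Fact yields the winner of $H$, and a finite-state winning strategy, within the time claimed in the Theorem.

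## 4. The winner of $H$ wins $G$

**Lemma 1.** *A finite-state winning strategy for Eve in $H$ gives a register transducer that wins $G$.*

*Proof.* Eve applies her strategy to the shadow of the play. A transducer with registers $X$ can do this. It keeps the position $(q,\pi)$ and the state of her strategy in its finite control. The comparisons of $d$ with the registers, together with $\pi$, determine $\tau$. The transducer performs the assignment $A$ and outputs the letter her strategy prescribes.

The shadow is then won by Eve. Over $\mathbb N$ and $\mathbb Z$ it has no nest of infinite depth, because the interval lengths along a nest are positive integers that never increase and drop at each strict link. So in every domain the parity condition holds. ∎

**Lemma 2.** *Let $D$ be $\mathbb N$ or $\mathbb Z$, and let Adam win $H$ with a machine with state set $M$. In a finite play consistent with this machine, every nest has depth at most $N=|M|\,k^2$.*

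*Proof.* Otherwise the nest has two strict links, in rounds $s<t$, such that $P_s=P_t$ and the machine is in the same state at times $s$ and $t$. From time $s$ on, let Eve repeat forever her letters of rounds $s,\dots,t-1$. The machine states and the labels then repeat as well. So the links from $P_s$ to $P_t=P_s$, the first of which is strict, can be repeated forever. This gives a nest of infinite depth in a play consistent with Adam's winning strategy, a contradiction. ∎

**Lemma 3.** *If Adam has a finite-state winning strategy in $H$, then he wins $G$.*

*Proof.* Adam runs his machine on Eve's letters. It suffices that in every round he chooses $d$ so that $(\nu,d)$ has the type $\tau$ prescribed by the machine. The shadow is then consistent with his winning strategy, so the parity condition fails. Over $\mathbb Q$ such a $d$ always exists, since the order is dense and has no endpoints.

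Over $\mathbb N$ or $\mathbb Z$, take $N$ from Lemma 2 and put $L=2^{N+1}$. Adam plays as follows.

- **(a)** If $\tau$ makes $*$ equal to a register $x$, he plays $d=\nu(x)$.
- **(b)** If $\tau$ puts $*$ above all registers, he plays $d=\max\nu+L$. If it puts $*$ below all registers, he plays $d=\min\nu-L$. The latter does not occur over $\mathbb N$, where $z$ is least.
- **(c)** Otherwise $\tau$ puts $*$ strictly between two consecutive stored values $\ell<h$, and he plays $d=\lfloor(\ell+h)/2\rfloor$.

We show by induction on $t$ that the shadow of the first $t$ rounds is consistent with the machine, and that the valuation $\nu$ at time $t$ satisfies the following.

> **Invariant.** Every pair $(x,y)$ with $\nu(x)<\nu(y)$ is the last term, at time $t$, of a nest whose depth $j$ satisfies $\nu(y)-\nu(x)\ge L/2^{j}$.

At time $0$ there is no such pair. Assume both claims at time $t$. By Lemma 2, each depth $j$ in the invariant is at most $N$. Hence distinct stored values differ by at least $L/2^N=2$, and rule (c) gives $\ell<d<h$. Under all three rules, therefore, $(\nu,d)$ has type $\tau$, and the shadow remains consistent with the machine.

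Let $\nu'$ be the next valuation. Take a pair $(u,v)$ with $\nu'(u)<\nu'(v)$, put $J=[\nu'(u),\nu'(v)]$, and write $|J|$ for its length. Call the values of $\nu$ *old*. Each endpoint of $J$ is old or equals $d$, so there are three cases.

*Both endpoints are old.* Then $J=[\nu(x),\nu(y)]$ for some $x,y$. Extend the nest of $(x,y)$ by a non-strict link to $(u,v)$. Length and depth are unchanged.

*One endpoint is old, and the other was chosen by rule (b).* Then $|J|\ge L$. Take the nest consisting of $(u,v)$ alone.

*One endpoint is old, and the other was chosen by rule (c).* No old value lies strictly between $\ell$ and $h$, so $J$ contains exactly one of the two halves $[\ell,d]$ and $[d,h]$. Adding the other half to $J$ gives a strictly larger interval $I=[\nu(x),\nu(y)]$ with old endpoints. The added half has length at most $\lceil(h-\ell)/2\rceil\le\lceil|I|/2\rceil$. If $j$ is the depth of the nest of $(x,y)$, then
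$$|J|\ \ge\ \lfloor |I|/2\rfloor\ \ge\ \lfloor L/2^{j+1}\rfloor\ =\ L/2^{j+1},$$
where the equality uses $j\le N$. Extend that nest by a strict link to $(u,v)$, which makes its depth $j+1$.

This proves the invariant at time $t+1$. ∎

**Proof of the Theorem.** By Section 3, one player wins $H$ with a finite-state strategy, and this player and strategy can be computed in the stated time. By Lemmas 1 and 3, the same player wins $G$. If it is Eve, Lemma 1 builds the transducer from $H$ and her strategy within the same time bound. ∎

**Remark.** A single play of $H$ with no nest of infinite depth need not be a shadow. Suppose Adam fixes a register $m>0$ and then, for $i=1,2,\dots$, increases $r$ exactly $i$ times below $m$ and resets it to $0$. No integer value of $m$ allows this. Yet no nest with a strict link survives the next reset, since only the interval $[0,m]$ remains. Lemma 2 shows that a finite-state winning strategy never produces such a play. This is why we never need to know which plays are shadows.

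## 5. Transducers that output data

The application given in [1] follows by essentially the same reduction as there. In an *input-driven* specification, Eve answers with a data value, which must be the current content of some register. The automaton changes state according to the test this value satisfies, and does not store the value.

**Corollary.** *If Eve has a winning strategy for an input-driven specification over $D$, then she has one implemented by a register transducer that outputs register contents. Its existence can be decided, and the transducer constructed, in time $|Q|^{O(1)}2^{O(n\log n)}$.*

*Proof.* Let Eve name a register instead of its content, so that $\Sigma=R$. Record the order type of the registers in the state of the automaton. This type can be updated from Adam's test and the assignment, and it determines the test satisfied by the content of each register. We obtain a one-sided automaton with $|Q|\,2^{O(k\log k)}$ states.

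Eve can compute the register contents from the history, so winning strategies translate in both directions. Now apply the Theorem. The transducer of Lemma 1 holds the same register contents as the specification, so it can output the content of the register it names. ∎

## References

1. L. Exibard, E. Filiot, A. Khalimov. Church synthesis on register automata over linearly ordered data domains. *STACS 2021*, LIPIcs 187, 28:1–28:16. Extended version: arXiv:2004.12141.
2. L. Exibard. *Automatic Synthesis of Systems with Data.* PhD thesis, Aix-Marseille Université and Université libre de Bruxelles, 2021.
3. S. Demri, D. D'Souza. An automata-theoretic approach to constraint LTL. *Information and Computation* 205(3), 2007.
4. A. Bhaskar, M. Praveen. Realizability problem for constraint LTL. arXiv:2207.06708, 2022.
5. S. Demri, K. Quaas. Constraint automata on infinite data trees: from CTL(Z)/CTL\*(Z) to decision procedures. *Logical Methods in Computer Science* 21(2), 16:1–16:79, 2025.
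6. N. Labai, M. Ortiz, M. Šimkus. An ExpTime upper bound for ALC with integers. *KR 2020*.
7. L. Exibard, E. Filiot, A. Khalimov. A generic solution to register-bounded synthesis with an application to discrete orders. *ICALP 2022*, LIPIcs 229, 122:1–122:19.
8. N. Dauvier, E. Filiot, P.-A. Reynier. Register-bounded synthesis from constraint LTL. *CSL 2026*, LIPIcs 363, article 8.
9. C. S. Lee, N. D. Jones, A. M. Ben-Amram. The size-change principle for program termination. *POPL 2001*.
10. A. M. Ben-Amram. Monotonicity constraints for termination in the integer domain. *Logical Methods in Computer Science* 7(3:04), 2011.
11. J. R. Büchi, L. H. Landweber. Solving sequential conditions by finite-state strategies. *Transactions of the AMS* 138, 1969.
12. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Logical Methods in Computer Science* 3(3:5), 2007.
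13. E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. *FOCS 1991*.
14. C. S. Calude, S. Jain, B. Khoussainov, W. Li, F. Stephan. Deciding parity games in quasi-polynomial time. *SIAM Journal on Computing* 51(2), 2022. Conference version: *STOC 2017*.
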